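\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[plain]{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\dict}{\vec{\chi}_{\rm a}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Lcal}{\mathcal{L}}
\renewcommand{\phi}{\varphi}
\let\leq\leqslant
\let\geq\geqslant

\title{Acyclic $2$-dicolouring of tournaments via out-degree orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An acyclic $2$-dicolouring of a tournament splits its vertices into two transitive subtournaments in such a way that the arcs between them contain no directed cycle. Bang-Jensen, Picasarri-Arrieta, and Yeo proved that one can decide in polynomial time whether such a colouring exists, and find one if it does. We give a short, self-contained proof of their theorem. We show that, once the vertices are sorted by out-degree, an interval spanned by a directed cycle of length $3$ or $4$ can be coloured in only polynomially many ways. A single pass over these intervals then finds a colouring, and also counts all of them.

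\medskip

\noindent{\bf Keywords:} Acyclic dichromatic number; tournaments; out-degree ordering; polynomial-time algorithm.
\end{abstract}

\section{Introduction}

We refer to~\cite{bang2009} for standard notation on digraphs.

A {\bf $k$-colouring} of an oriented graph $D$ assigns to each vertex a colour in $\{1,\dots,k\}$, with some colours possibly unused. A directed cycle is {\bf monochromatic} if it uses one colour, and {\bf alternating} if it uses exactly two colours and each of its arcs has ends of different colours. Colourings without monochromatic directed cycles are the {\bf dicolourings} of Neumann-Lara~\cite{neumannlara}. A dicolouring is {\bf acyclic} if it has no alternating directed cycle either. In other words, each colour class induces an acyclic digraph, and the arcs between any two classes also form an acyclic digraph. The fewest colours in such a colouring is the {\bf acyclic dichromatic number} $\dict(D)$.

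Bang-Jensen, Picasarri-Arrieta, and Yeo~\cite{BPY} introduced this parameter as a directed counterpart of Gr\"unbaum's acyclic chromatic number~\cite{grunbaum}. Two of their conjectures on tournaments have since been proved by Aboulker {\it et al.}~\cite{champions}, and Liu, Yang, and Zhang~\cite{LYZ} have studied random tournaments and smallest obstructions. Our subject is the following result of~\cite{BPY}. It stands in contrast with the NP-completeness of ordinary $2$-dicolouring of tournaments~\cite{chen}.

\begin{theorem}[Bang-Jensen {\it et al.}~{\cite[Theorem~21]{BPY}}]
    \label{thm:main}
    Given a tournament $T$, one can in polynomial time either find an acyclic $2$-dicolouring of $T$ or correctly report that there is none.
\end{theorem}

The only earlier proof we know is the original one. It first reduces to strong tournaments in which, for every arc, the vertices forming a directed triangle with that arc induce a transitive tournament. It then tries all pairs $(s,t)$ as the sink and the source of a colour class. For each pair, it decomposes the tournament along a shortest $(s,t)$-path, following Klingelhoefer and Newman~\cite{KN}, and runs a dynamic program over unions of seven consecutive parts.

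Our proof needs no preliminary reduction, no guessed vertices, and no decomposition along a path. We keep two ideas of~\cite{BPY}: a suitable set of vertices is coloured according to a threshold, and local colourings can be assembled by dynamic programming. There, the threshold comes from the directed triangles through one \emph{arc}. The new point is that two thresholds already describe the colouring of all directed triangles through one \emph{vertex}. This is strong enough to let us work directly with intervals of the out-degree ordering. Scanning that ordering with a window is a technique used by Pilipczuk~\cite{pilipczuk} to compute the pathwidth of semicomplete digraphs.

Section~\ref{sec:local} deals with the triangles through a vertex, and Section~\ref{sec:algorithm} with the ordering and the proof of Theorem~\ref{thm:main}. Section~\ref{sec:remarks} gives a counting version and explains where the argument needs two colours. No proof relies on an outside result.

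\section{Colouring the triangles through a vertex}
\label{sec:local}

Throughout, $T$ is a tournament of order $n\geq 1$, and a {\bf triangle} is a directed cycle of length $3$. We start with a standard fact, also used in~\cite{BPY,LYZ}.

\begin{lemma}
    \label{lemma:short}
    A $2$-colouring of a tournament is an acyclic dicolouring if and only if it has no monochromatic triangle and no alternating directed $4$-cycle.
\end{lemma}
\begin{proof}
    In a monochromatic directed cycle of length at least $4$, the arc between the first and third vertices yields a shorter monochromatic directed cycle, whichever way it points. In an alternating directed cycle of length at least $6$, the arc between the first and fourth vertices likewise yields a shorter alternating one.
\end{proof}

For a vertex $v$, let $\Gamma(v)$ consist of $v$ and all vertices that lie on a triangle through $v$. The next lemma is the heart of the proof.

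\begin{lemma}
    \label{lemma:list}
    For every vertex $v$, one can compute in polynomial time a list $\Lcal(v)$ of at most $2n^2$ colourings of $\Gamma(v)$ that contains the restriction of every acyclic $2$-dicolouring of $T$.
\end{lemma}
\begin{proof}
    Let $\phi$ be an acyclic $2$-dicolouring of $T$. Split $W=\Gamma(v)\cap N^-(v)$ into the set $X$ of vertices with the same colour as $v$ and the set $Y$ of vertices with the other colour. We claim that
    \[
        \text{every vertex of $Y$ dominates every vertex of $X$.}
    \]
    Indeed, suppose that $xy$ is an arc with $x\in X$ and $y\in Y$, and take a triangle $(v,u,x)$. This triangle is not monochromatic, so $u$ has the same colour as $y$. Also $u\neq y$, since $u\in N^+(v)$ and $y\in N^-(v)$. Hence $(v,u,x,y)$ is an alternating directed $4$-cycle, a contradiction.

    Thus, in $T[W]$, the vertices of $Y$ have out-degree at least $|X|$ and those of $X$ have out-degree less than $|X|$. If we sort $W$ by non-increasing out-degree in $T[W]$, then $Y$ is one of the $|W|+1\leq n$ initial segments, and these do not depend on $\phi$.

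    Reversing all arcs preserves both $\Gamma(v)$ and the acyclic dicolourings, so the same argument applies to $\Gamma(v)\cap N^+(v)$. We obtain $\Lcal(v)$ by trying both colours for $v$ and all initial segments of each of the two sets.
\end{proof}

\section{An algorithm along the out-degree ordering}
\label{sec:algorithm}

Order $V(T)$ by non-increasing out-degree, breaking ties arbitrarily, and write $x\prec y$ if $x$ comes before $y$. An arc $yx$ with $x\prec y$ is {\bf backward}. The {\bf span} of a non-empty set $S$ of vertices is the smallest interval of this ordering that contains $S$.

The first step of the following proof is Landau's classical argument~\cite{landau} that a vertex of maximum out-degree is a king.

\begin{lemma}
    \label{lemma:span}
    If $T[S]$ is strongly connected, then the span of $S$ is contained in $\bigcup_{v\in S}\Gamma(v)$.
\end{lemma}
\begin{proof}
    Every backward arc $yx$ lies on a triangle. Indeed, $d^+(x)\geq d^+(y)>|N^+(y)\setminus\{x\}|$, so $x$ has an out-neighbour $w\notin N^+(y)$, and $(y,x,w)$ is a triangle.

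    Each $v\in S$ belongs to $\Gamma(v)$, so consider a vertex $z\notin S$ in the span of $S$. As $T[S]$ is strongly connected and has vertices on both sides of $z$, it has an arc $yx$ with $x\prec z\prec y$. If $zx$ or $yz$ is an arc, then it is backward, so it lies on a triangle and $z\in\Gamma(x)\cup\Gamma(y)$. Otherwise $(x,z,y)$ is a triangle, and $z\in \Gamma(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Call a set of vertices a {\bf core} if it is a singleton or the vertex set of a directed cycle of length $3$ or $4$. Compute the spans of the $O(n^4)$ cores, and let $I_1,\dots,I_m$ be the inclusion-maximal ones, listed by their first vertices. None of them contains another, so their first vertices and their last vertices are both strictly increasing. Hence $m\leq n$, and
    \begin{equation}
        \label{eq:consecutive}
        \textit{each vertex lies in some $I_j$, and the indices $j$ for which it does are consecutive.}\tag{$\star$}
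    \end{equation}

    For each $j$, choose a core $S$ with span $I_j$. By Lemma~\ref{lemma:span}, the sets $\Gamma(v)$ with $v\in S$ cover $I_j$. Pick one colouring from each list $\Lcal(v)$, $v\in S$, in all possible ways. Whenever the picked colourings agree on their common vertices, together they colour $I_j$. Let $\Ccal_j$ be the set of acyclic $2$-dicolourings of $T[I_j]$ obtained in this way. There are at most $(2n^2)^4$ choices, so $\Ccal_j$ is computed in polynomial time. By Lemma~\ref{lemma:list}, it contains the restriction to $I_j$ of every acyclic $2$-dicolouring of $T$.

    Let $H$ be the digraph whose vertex set is the disjoint union of $\Ccal_1,\dots,\Ccal_m$, with an arc from $\gamma\in\Ccal_j$ to $\gamma'\in\Ccal_{j+1}$ whenever $\gamma$ and $\gamma'$ agree on $I_j\cap I_{j+1}$. The restrictions of an acyclic $2$-dicolouring of $T$ to $I_1,\dots,I_m$ form a directed path from $\Ccal_1$ to $\Ccal_m$ in $H$. Conversely, by~\eqref{eq:consecutive}, the colourings on such a path are the restrictions of a unique $2$-colouring $\phi$ of $T$. Every directed cycle of length $3$ or $4$ lies in some $T[I_j]$, on which $\phi$ is an acyclic dicolouring. By Lemma~\ref{lemma:short}, $\phi$ is an acyclic dicolouring of $T$.

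    It therefore suffices to search for a directed path from $\Ccal_1$ to $\Ccal_m$ in $H$, which has at most $16n^9$ vertices.
\end{proof}

\section{Remarks and an open problem}
\label{sec:remarks}

A tournament can have exponentially many acyclic $2$-dicolourings: there are $6^{n/3}$ when all its strong components are triangles. The digraph $H$ represents each of them exactly once, which gives the following at no extra cost.

\begin{corollary}
    Given a tournament with some vertices precoloured, one can count in polynomial time the acyclic $2$-dicolourings that extend the precolouring.
\end{corollary}
\begin{proof}
    Delete the vertices of $H$ that disagree with the precolouring. The required colourings are in bijection with the remaining directed paths from $\Ccal_1$ to $\Ccal_m$, and these can be counted level by level.
\end{proof}

The restriction to two colours matters only in Lemma~\ref{lemma:list}, where it forces $u$ and $y$ to share a colour. With three colours, no list of polynomial size exists in general. To see this, take a transitive tournament on a set $W$ of $n-2\geq 1$ vertices, and add two vertices $v,u$ such that $(v,u,w)$ is a triangle for every $w\in W$. Then $\Gamma(v)$ is the whole vertex set. Deleting $u$ leaves a transitive tournament, so every $3$-colouring in which $u$ is alone in its class is an acyclic dicolouring, and there are at least $2^{n-1}$ of these. A further idea is thus needed for the following conjecture, which to our knowledge is still open.

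\begin{conjecture}[Bang-Jensen {\it et al.}~\cite{BPY}]
    For each fixed $k\geq 3$, tournaments $T$ with $\dict(T)\leq k$ can be recognised in polynomial time.
\end{conjecture}

\end{document}
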